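\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,eucal,tikz-cd}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{epigraph}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=2pt,partopsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\T}{\mathcal T}
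\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ainf}{A_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ms}{\operatorname{ss}}

\begin{document}

\title{Wrapped Fukaya categories and sheaves\\ without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ganatra, Pardon, and Shende identifies the partially wrapped Fukaya category of $T^*M$, stopped at a subanalytic isotropic $\Lambda$, with the compact objects among sheaves on $M$ microsupported in $\Lambda$.
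We give a short direct proof.
The equivalence takes a module over the Fukaya category to the sheaf of its values on the conormals of smoothly bounded open sets.
The sheaf axiom is checked on cotangent fibers, and wrapping is controlled by repeatedly bisecting an isotopy.

The argument needs no triangulation of $M$, and it applies to every smooth manifold and every mostly Legendrian stop.
\end{abstract}

\tableofcontents

\section{Introduction}

\epigraph{Simplify, simplify.}{---Thoreau, \emph{Walden}}

\noindent
The comparison theorem of Ganatra--Pardon--Shende \cite{gps3} is the usual means by which a calculation with sheaves becomes a calculation in wrapped Floer theory.
Its two sides look very different.
One involves holomorphic disks and the long time behavior of a Reeb flow, while the other is cut out from the category of sheaves by a local condition.
There is nevertheless an obvious guess for a functor between them: the sections over $U$ of the sheaf attached to a Lagrangian should be its Floer cochains with the conormal of $U$.

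\emph{We prove the comparison theorem by checking directly that this functor is well defined and is an equivalence.}

\subsection{Cotangent bundles and stops}

Let $M$ be a smooth manifold of dimension $n$, not necessarily compact, and let $\pi:S^*M\to M$ be its co-sphere bundle.
A closed subset $\Lambda\subseteq S^*M$ determines two categories.
The first is the partially wrapped Fukaya category $\W(T^*M,\Lambda)$ of \cite{gps1,gps2}, in which $\Lambda$ is the \emph{stop}: Lagrangians must stay away from it at infinity, including while they are being wrapped.
The second is the category $\Sh_\Lambda(M)$ of unbounded complexes of sheaves whose microsupport at infinity lies in $\Lambda$.
We write $\Sh_\Lambda(M)^c$ for its compact objects, and $\Perf$ for closure under shifts, cones, and retracts.

Following \cite[Def.\ 1.7]{gps2}, a closed set $\Lambda$ is \emph{mostly Legendrian} if it has an open subset $\Lambda^\crit$ which is a Legendrian submanifold and whose complement is covered by the smooth image of a second countable manifold of dimension less than $n-1$.
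If $M$ is real analytic, then every closed subanalytic isotropic is mostly Legendrian, since it is stratified by isotropic submanifolds \cite{bm}.

\subsection{Earlier comparisons with sheaves}

Nadler and Zaslow \cite{nz,nadlerbranes} related constructible sheaves to Floer theory without wrapping, using conormals of open sets as the basic objects.
Viterbo \cite{viterbo} attached a sheaf to a compact exact Lagrangian by means of its filtered Floer cochains with such conormals; a homotopy coherent version appears in \cite{gvz}.
With full wrapping, the endomorphisms of a cotangent fiber were identified with chains on the based loop space by Abbondandolo--Schwarz \cite{as} and Abouzaid \cite{abouzaid}.
Nadler \cite{nadlerwrapped} then proposed $\Sh_\Lambda(M)^c$ as the sheaf theoretic model of partial wrapping.

The proof of this proposal in \cite{gps3} is indirect.
One enlarges $\Lambda$ to the conormal of a Whitney triangulation, computes both categories for the larger stop, and shows that the two answers change in the same way under refinement and under shrinking the stop.
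The same plan has since been carried out in other settings \cite{kuo,liu}.
Kuo \cite{kuo} proved that the left adjoint of $\Sh_\Lambda(M)\hookrightarrow\Sh(M)$ is a colimit over positive contact isotopies.
He also suggested that the comparison theorem might be obtained by localizing an unwrapped correspondence, leaving the Floer theoretic steps as conjectures.

\subsection{Main results}

For analytic $M$ and subanalytic isotropic $\Lambda$, the following two statements contain \cite[Thm.\ 1.1]{gps3} and \cite[Prop.\ 1.3]{gps3}.

\begin{theorem}\label{main}
Let $M$ be a smooth manifold and let $\Lambda\subseteq S^*M$ be closed and mostly Legendrian.
There is a canonical equivalence
\begin{equation}\label{maineq}
\Perf\W(T^*M,\Lambda)^\op=\Sh_\Lambda(M)^c
\end{equation}
under which:
\begin{enumerate}
\item the conormal $L_U$ of a relatively compact open set $U$ with smooth boundary co-represents sections over $U$, whenever $L_U$ misses $\Lambda$ at infinity;
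\item the cotangent fiber over any $x\notin\pi(\Lambda)$ co-represents the stalk at $x$;
\item the linking disk at any smooth Legendrian point $p\in\Lambda$ co-represents the microstalk at $p$.
\end{enumerate}
\end{theorem}

As usual, linking disks and microstalks are each defined up to shift.

\begin{proposition}\label{open}
Let $M'\subseteq M$ be open, and let $\Lambda'\subseteq S^*M'$ and $\Lambda\subseteq S^*M$ be closed and mostly Legendrian, with $\Lambda'\supseteq\Lambda\cap S^*M'$.
Then \eqref{maineq} identifies the pushforward $\W(T^*M',\Lambda')\to\W(T^*M,\Lambda)$ with the left adjoint of restriction $\Sh_\Lambda(M)\to\Sh_{\Lambda'}(M')$.
\end{proposition}

The application to stably polarized Weinstein sectors in \cite[Sec.\ 7]{gps3} is deduced from these statements, and we do not repeat that deduction.

Here is the proof in outline.
Each Lagrangian $L$ gives a presheaf $\F_L$, which assigns to $U$ the \emph{unwrapped} Floer cochains $CF^*(L,L_U)$.
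There are two things to prove.
The first is that $\F_L$ is a sheaf (Proposition \ref{mv}).
A single Mayer--Vietoris square involves only four conormals, and once we declare these to be a stop, cotangent fibers generate; for a fiber the assertion is evident.
Isotopy invariance of Floer cohomology then gives $\F_L\in\Sh_{\partial_\infty L}(M)$ and $\F_{L_V}=\ZZ_V$.
The second is that for $\G\in\Sh_\Lambda(M)$, the complex $\Hom(\F_L,\G)$ does not change as $L$ is wrapped in the complement of $\Lambda$ (Proposition \ref{bisect}).
If it did, bisection would concentrate the change at a single instant, and a lemma about sheaves excludes this (Lemma \ref{vanishing}).
Now wrap $L_V$ cofinally.
The colimit of the resulting sheaves computes wrapped Floer cohomology, lies in $\Sh_\Lambda(M)$, and co-represents sections over $V$.
The theorem follows formally.

Like \cite{gps3}, we rely on the foundations of \cite{gps1,gps2} and on three theorems of \cite{gps2}: the wrapping exact triangle, stop removal, and generation by fibers.
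We use no result of \cite{gps3}.
Among the ingredients of that paper which are no longer needed are the existence of subanalytic Whitney triangulations, the approximation of constructible sets by manifolds with corners, the $h$-cobordism and K\"unneth theorems, the calculation of the category of a triangulation and of its behavior under refinement, and the involutivity theorem for microsupports.
In exchange we apply the open mapping theorem to holomorphic disks once, in Lemma \ref{nested}.

Several ideas are borrowed.
The formula for $\F_L$ goes back to \cite{nadlerbranes,viterbo}, and the idea that wrapping computes a left adjoint is Kuo's \cite{kuo}.
From \cite{gps3} we take the Lagrangians $L_U$, the use of obstruction theory to make them functorial in $U$, the presentation of linking disks as cones between them, and the sliding of a ball in Lemma \ref{constant}.
The bisection argument is a relative of the non-characteristic deformation lemma \cite[Prop.\ 2.7.2]{ks}.

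\medskip

\textbf{Convention.}
Categories are dg or $\ainf$ categories over $\ZZ$, which may be replaced by any commutative ring.
All functors, limits, and colimits are derived, and quasi-isomorphisms are called isomorphisms.
We write $\Mod\C^\op=\Fun(\C,\Mod\ZZ)$; its compact objects form $\Perf\C^\op$.

\section{Domains}

\subsection{Generalities}

A \emph{domain} $U\subseteq M$ is the interior of a compact codimension zero submanifold with smooth boundary.
It may be empty or disconnected.
We order domains by setting $U\leq V$ iff $U=V$ or $\overline U\subseteq V$, and we call the resulting poset $\Dom(M)$.

The outward conormal of $\partial U$ is a compact Legendrian $N^*_\infty U\subseteq S^*M$.
We say $U$ \emph{avoids} $Z\subseteq S^*M$ if $N^*_\infty U\cap Z=\emptyset$.
An \emph{expansion} $U\leadsto V$ is a smooth family of domains from $U$ to $V$ whose boundary moves outward with positive speed.
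It avoids $Z$ if each of its members does.

Given a collar $\partial U\times(-1,1)$ in which $U=\{s<0\}$ and a smooth function $\chi:\partial U\to(-1,1)$, let $U^\chi$ be the domain obtained by moving the boundary to $\{s=\chi\}$.
In particular, $U^{-\delta}$ is an inward pushoff of $U$ for a small constant $\delta>0$.

\begin{definition}
A contravariant functor on $\Dom(M)$, for instance a sheaf, is \emph{constant away from $Z$} if it sends $U\leq V$ to an isomorphism whenever there is an expansion $U\leadsto V$ avoiding $Z$.
\end{definition}

\subsection{General position}

Call $Z\subseteq S^*M$ \emph{thin} if it is covered by countably many smooth images of disks of dimension at most $n-1$.
Mostly Legendrian sets are thin, as are countable unions of thin sets.
If $Z$ is thin then $\pi(Z)$ has measure zero.

\begin{lemma}\label{generic}
Let $Z,Z'\subseteq S^*M$ be thin and let $A\subseteq M$ be closed.
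There are diffeomorphisms $g$ of $M$, arbitrarily $C^\infty$-close to the identity and fixing $A$ pointwise, with $gZ'\cap Z\subseteq\pi^{-1}(A)$.
In particular, the domains avoiding $Z$ form a basis for the topology of $M$.
\end{lemma}

\begin{proof}
By Baire's theorem, it suffices to show that the condition is open and dense when $Z$ and $Z'$ are images of compact disks disjoint from $\pi^{-1}(A)$.
Openness is clear.
The lifts of vector fields supported in $M\setminus A$ span the tangent space of $S^*M$ at each point over $M\setminus A$.
Density therefore follows from Sard's theorem, as $2(n-1)<\dim S^*M$.
For the last assertion, perturb small balls.
\end{proof}

\begin{lemma}\label{test}
Let $Z$ be closed and thin.
Let $\phi$ be a smooth function near $x\in M$ with $\phi(x)=0$ and $d\phi(x)\ne0$, and let $p\in S^*M$ be the class of $d\phi(x)$.
\begin{enumerate}
\item If $p\notin Z$, then some domain avoiding $Z$ agrees with $\{\phi<0\}$ near $x$.
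\item Suppose $p$ is a smooth Legendrian point of $Z$ and the graph of $d\phi$ is transverse at $d\phi(x)$ to the cone over $Z$.
Then there is an expansion $\{U_t\}_{|t|\leq\epsilon}$, with $U_t=\{\phi<t\}$ near $x$, whose conormals meet $Z$ only at $p$ when $t=0$, where they cross it transversely.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any domain $U_0$ agreeing with $\{\phi<0\}$ near $x$.
The conormals of the level sets of $\phi$ sweep out the image of the graph of $d\phi$ in $S^*M$.
Near $p$, this $n$-manifold misses $Z$ in case (i), and meets it only at $p$, transversely, in case (ii).
Remove all other intersections of $N^*_\infty U_0$ with $Z$ using Lemma \ref{generic}, with $A$ a small closed ball around $x$.
This proves (i).
For (ii), extend $U_0$ to an expansion of the required form near $x$, and take $\epsilon$ small.
\end{proof}

At every smooth Legendrian point there is a function $\phi$ as in (ii), since a generic Hessian will do.

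\section{Sheaf categories}

\subsection{Sheaves and microsupport}

Let $\Sh(M)$ be the category of sheaves on $M$ with values in $\Mod\ZZ$.
The constant sheaf on an open set $U$, extended by zero, is denoted $\ZZ_U$; it satisfies $\Hom(\ZZ_U,\F)=\F(U)$.
For closed $A\subseteq M$, the sheaf $\Gamma_A\F$ has sections $\fib(\F(O)\to\F(O\setminus A))$ over $O$.
For compact $A$, we have $\Gamma(A,\F|_A)=\varinjlim_{O\supseteq A}\F(O)$, and this functor of $\F$ preserves direct sums.

Isomorphisms of sheaves on a manifold are detected on stalks.
We will use this in the following form, the \emph{basis criterion}: a map from a colimit of sheaves $\F_i$ to a sheaf $\F$ is an isomorphism provided $\F(U)$ is the colimit of the $\F_i(U)$ for all $U$ in some basis.

The \emph{microsupport} $\ms(\F)\subseteq T^*M$ is the closure of the set of covectors $d\phi(x)$ for which $\phi$ is smooth, $\phi(x)=0$, and
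\begin{equation}\label{morsegroup}
(\Gamma_{\{\phi\geq0\}}\F)_x
\end{equation}
is nonzero.
For closed $Z\subseteq S^*M$, the category $\Sh_Z(M)$ consists of the sheaves whose microsupport lies in the union of the zero section and the cone over $Z$.
When $p$ and $\phi$ are as in Lemma \ref{test}(ii), the functor \eqref{morsegroup} on $\Sh_Z(M)$ is the \emph{microstalk} at $p$.
Up to shift it does not depend on $\phi$ \cite[Prop.\ 7.5.3]{ks}.

We need three standard facts from \cite{ks}; see \cite{spaltenstein,rs} and \cite[Part 1]{guillermou} for the passage to unbounded complexes.
Let $p_1,p_2:M\times M\to M$ be the projections, let $\Delta$ be the diagonal embedding, and set $\HH(\F,\G):=\sHom(p_1^*\F,p_2^!\G)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\Sh_Z(M)$ is closed under shifts, cones, and direct sums \cite[Prop.\ 5.1.3, Exer.\ V.7]{ks}.
\item\label{S2} We have $\Delta^!\HH(\F,\G)=\sHom(\F,\G)$ and $\HH(\F,\G)(U\times V)=\Hom(\Gamma_c(U,\F),\G(V))$, and the microsupport of $\HH(\F,\G)$ lies in $(-\ms\F)\times\ms\G$ \cite[Props.\ 3.1.13, 3.1.15, 5.4.2]{ks}.
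\item\label{S3} If the microsupport of $\HH\in\Sh(M\times M)$ contains no nonzero covector conormal to the diagonal, then the natural map $\Delta^*\HH\otimes\Delta^!\ZZ\to\Delta^!\HH$ is an isomorphism \cite[Prop.\ 5.4.13]{ks}.
\end{enumerate}

\subsection{Microsupport and microstalks via domains}

\begin{lemma}\label{ss}
Let $Z$ be closed and thin, and let $\F$ be a sheaf which is constant away from $Z$.
Then $\F\in\Sh_Z(M)$.
Moreover, for an expansion as in Lemma \ref{test}(ii), the microstalk of $\F$ at $p$ is naturally isomorphic to $\fib(\F(U_\epsilon)\to\F(U_{-\epsilon}))$.
\end{lemma}

\begin{proof}
Given $\phi$ and $x$ as in Lemma \ref{test}(i), let $U$ be the domain it provides, and set $\SSS=\Gamma_{M\setminus U}\F$.
We must show $\SSS_x=0$.
If $\chi\geq0$ is $C^1$-small and $\delta>0$ is small, there are expansions from $U^{-\delta}$ to both $U$ and $U^\chi$ which avoid $Z$.
Hence $\F(U^\chi)\to\F(U)$ is an isomorphism, that is, $\SSS(U^\chi)=0$.
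The sheaf $\SSS$ is supported on $M\setminus U$, and the sets $U^\chi\setminus U$ with $\chi(x)>0$ form a neighborhood basis of $x$ in $M\setminus U$.
Thus $\SSS_x=0$.

For the second assertion, set $\SSS=\Gamma_{M\setminus U_0}\F$.
The complex $\F(U_t)$ is constant for $t<0$ and for $t>0$.
In particular $\F(U_0)=\varprojlim_{t<0}\F(U_t)=\F(U_{-\epsilon})$, so the fiber in question is
\begin{equation}
\SSS(U_\epsilon)=\varinjlim_{t>0}\SSS(U_t)=\Gamma(\overline{U_0},\SSS|_{\overline{U_0}}).
\end{equation}
The stalks of $\SSS$ vanish on $U_0$, and they vanish on $\partial U_0\setminus\{x\}$ because $\F\in\Sh_Z(M)$.
The right hand side is therefore $\SSS_x$.
\end{proof}

\subsection{A vanishing lemma}

\begin{lemma}\label{vanishing}
Let $Z,\Lambda\subseteq S^*M$ be disjoint closed sets, and let $\C_1,\C_2,\ldots\in\Sh_Z(M)$ be supported in a common compact set.
Suppose $M$ has a basis of open sets $U$, each of which satisfies $\Gamma_c(U,\C_k)=0$ for all but finitely many $k$.
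Then for every $\G\in\Sh_\Lambda(M)$, we have $H^0\Hom(\C_k,\G)=0$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
Set $\HH_k=\HH(\C_k,\G)$.
For $U$ in the given basis and any open $V$, only finitely many of the complexes $\HH_k(U\times V)$ are nonzero, by \ref{S2}.
The basis criterion thus gives
\begin{equation}\label{sumprod}
\bigoplus_k\HH_k\xrightarrow\sim\prod_k\HH_k=\HH\Bigl(\bigoplus_k\C_k,\G\Bigr).
\end{equation}
As $Z$ and $\Lambda$ are disjoint, \ref{S1} and \ref{S2} show that \ref{S3} applies to each $\HH_k$ and to the sheaf \eqref{sumprod}.
Since $\Delta^*$ preserves sums, it follows that $\Delta^!$ preserves the sum in \eqref{sumprod}.
It also preserves the product, being a right adjoint.
Hence $\bigoplus_k\sHom(\C_k,\G)\to\prod_k\sHom(\C_k,\G)$ is an isomorphism.
These sheaves are supported in a common compact set, so taking global sections yields
\begin{equation}
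\bigoplus_kH^0\Hom(\C_k,\G)\xrightarrow\sim\prod_kH^0\Hom(\C_k,\G).
\end{equation}
This forces all but finitely many of the factors to vanish.
\end{proof}

\section{Wrapped Fukaya categories}

From now on, $\Lambda\subseteq S^*M$ is a fixed closed mostly Legendrian set.
Sections \ref{floersec}--\ref{trianglesec} recall what we need from \cite{gps1,gps2}.

\subsection{Floer cohomology}\label{floersec}

Our Lagrangians $L\subseteq T^*M$ are exact, are conical at infinity, and lie over compact subsets of $M$.
They carry grading and orientation data relative to the polarization by cotangent fibers, as in \cite[Sec.\ 5.3]{gps3}.
All we use about this convention is that the zero section has canonical such data.
We say $L$ \emph{avoids} $Z$ if $\partial_\infty L\cap Z=\emptyset$.
An isotopy is \emph{positive} if it is positively transverse to the contact distribution at infinity.
The following facts are found in \cite[Secs.\ 3.3--3.4]{gps1}, especially Lemmas 3.21 and 3.26, and in \cite[Sec.\ 2]{gps2}.

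\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The groups $HF^*(L,K)$ form a local system over pairs of Lagrangians which are disjoint at infinity, compatibly with the associative product.
If $L$ meets $K$ transversely in a single point and is moved by an isotopy which is stationary near $K$, then parallel transport is the identity on the orientation line of that point.
\item\label{F2} For a small positive pushoff $L^+$, there is an isomorphism $HF^*(L^+,L)\cong H^*(L)$ of graded groups.
\item\label{F3} A positive isotopy $L\leadsto L'$ whose ends are disjoint at infinity determines a \emph{continuation element} in $HF^0(L',L)$, and concatenation of isotopies corresponds to the product.
If the isotopy avoids $\partial_\infty K$, then multiplication by this element, $HF^*(L,K)\to HF^*(L',K)$ or $HF^*(K,L')\to HF^*(K,L)$, is the parallel transport isomorphism.
\item\label{F4} If $L$ avoids a closed set $Z$, there is a cofinal sequence $L=L_0\leadsto L_1\leadsto\cdots$ of positive isotopies avoiding $Z$.
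The wrapped Floer cohomology $HW^*(L,K)$ with stop $Z$ is $\varinjlim_iHF^*(L_i,K)$.
Continuation elements of isotopies avoiding $Z$ are invertible in $HW^*$, and Lagrangians isotopic in the complement of $Z$ are isomorphic.
\end{enumerate}

Call a positive isotopy $L_t$ \emph{short} if the Legendrians $\partial_\infty L_t$ are pairwise disjoint.
The trace at infinity of any positive isotopy is an immersion which is injective at each fixed time, so every positive isotopy is a finite concatenation of short ones.

\subsection{Directed categories and their localizations}\label{modelsec}

A \emph{decorated poset} is a poset $P$, in which each element has finitely many predecessors, together with Lagrangians $L_p$ for $p\in P$ which are mutually transverse along chains, and compatible regular Floer data for all chains.
It defines an $\ainf$ category $\OO$ with objects $P$, in which $\OO(p,q)$ is $CF^*(L_p,L_q)$ if $p>q$, is $\ZZ$ if $p=q$, and is zero otherwise.

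Say that a sequence of Lagrangians converges if its members are conical outside a fixed compact set and converge smoothly.
Call $P$ \emph{dense} if it is countable and, for every finite $S\subseteq P$, every Lagrangian is a limit of Lagrangians $L_p$ with $p>S$.
Any countable decorated poset whose Lagrangians avoid $\Lambda$ extends to a dense one with the same property.
Indeed, take a sequence of Lagrangians having every Lagrangian as a subsequential limit.
Perturb it to achieve transversality and to avoid the thin set $\Lambda$.
Adjoin its $i$th term above the earlier terms and above the first $i$ elements of the given poset, choosing Floer data inductively.

We fix a dense $P$ whose Lagrangians avoid $\Lambda$.
For any closed $Z\subseteq S^*M$, let $\OO_Z\subseteq\OO$ be the full subcategory of Lagrangians avoiding $Z$, and let $C_Z$ be the set of continuation elements in $\OO_Z$ of positive isotopies avoiding $Z$.
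Then
\begin{equation}\label{model}
\OO_Z[C_Z^{-1}]\xrightarrow\sim\W(T^*M,Z).
\end{equation}
This is the construction of the wrapped category in \cite[Lem.\ 3.37, Props.\ 3.39 and 3.43]{gps1} and \cite[Sec.\ 2]{gps2}.
It applies to any countable decorated poset which meets every isotopy class and in which each element begins a chain that is both cofinal in the poset and a cofinal wrapping.
Density provides these conditions, since being positive and avoiding $Z$ are open conditions on an isotopy.

We abbreviate $\W=\W(T^*M,\Lambda)$.
As $\OO_\Lambda=\OO$, we may regard any module over $\W$ as a module over $\OO$.

\subsection{The wrapping exact triangle and generation}\label{trianglesec}

\begin{theorem}[{\cite[Thm.\ 1.10]{gps2}}]\label{triangle}
Suppose a positive isotopy $L\leadsto L'$ meets the stop $Z$ just once, crossing it transversely at a smooth Legendrian point $p$.
Then the cone of the continuation element $L'\to L$ in $\W(T^*M,Z)$ is the linking disk $D_p$.
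\end{theorem}

\begin{theorem}[{\cite[Thm.\ 1.20, Thm.\ 1.14, Ex.\ 1.15]{gps2}}]\label{removal}
Let $M_0$ be a compact manifold, possibly with boundary, and let $Z$ be a mostly Legendrian stop over its interior.
Then $\W(T^*M_0)$ is the quotient of $\W(T^*M_0,Z)$ by the linking disks at points of $Z^\crit$, and it is generated by cotangent fibers, one over each component of $M_0$.
\end{theorem}

\begin{corollary}\label{generation}
If $Z\subseteq S^*M$ is closed and mostly Legendrian, then $\W(T^*M,Z)$ is split-generated by the fibers over $M\setminus\pi(Z)$ and the linking disks at points of $Z^\crit$.
\end{corollary}

\begin{proof}
Any given Lagrangian lies over some domain.
Apply Theorem \ref{removal} to the closure of that domain, and push forward.
\end{proof}

\subsection{Unwrapped Yoneda modules}

Because $\OO$ is directed, its Yoneda modules $h_p=\OO(p,-)$ see only part of unwrapped Floer cohomology.
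We repair this by passing to a limit.
For each Lagrangian $L$, which may meet $\Lambda$, choose a cofinal chain $p_1<p_2<\cdots$ in $P$ and positive isotopies $L_{p_1}\leadsto L_{p_2}\leadsto\cdots$ whose concatenation converges to $L$.
These are obtained, using density, by perturbing a positive isotopy which ends at $L$.
Define
\begin{equation}
\Y_L:=\varinjlim_ih_{p_i}\in\Mod\OO^\op,
\end{equation}
the mapping telescope of the continuation elements.

\begin{lemma}\label{yoneda}
There are identifications
\begin{enumerate}
\item $H^*\Y_L(q)=HF^*(L,L_q)$ for $q\in P$ with $L_q$ avoiding $\partial_\infty L$;
\item $H^*\Hom(\Y_K,\Y_L)=HF^*(L,K)$ for $K$ avoiding $\partial_\infty L$;
\item $H^*\Hom(\Y_K,\N)=H^*\N(K)$ for $K$ avoiding $\Lambda$, naturally in $\N\in\Mod\W^\op$.
\end{enumerate}
Under these, composition and the module structures are given by multiplication by Floer cohomology classes.
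\end{lemma}

\begin{proof}
We have $p_i>q$ for large $i$, so $H^*\Y_L(q)=\varinjlim_iHF^*(L_{p_i},L_q)$.
By \ref{F1} and \ref{F3}, this system is eventually constant with value $HF^*(L,L_q)$, naturally in $q$.
This proves (i).

Let $q_1<q_2<\cdots$ be the chain chosen for $K$.
For any $\OO$-module $\N$ we have $\Hom(\Y_K,\N)=\varprojlim_j\N(q_j)$.
In cases (ii) and (iii) this tower is eventually constant with the stated cohomology, by (i) and \ref{F3}, and by \ref{F4}, respectively.
In particular, the class of a map out of $\Y_K$ is determined by its restriction to $h_{q_j}$ for any one large $j$.

Finally, consider the map $\Y_K\to\Y_L$ given by $a\in HF^*(L,K)$.
Its restriction to $h_{q_j}$ factors through $h_{p_i}$ for $i\gg j\gg0$, by the parallel transport of $a$ to $HF^*(L_{p_i},L_{q_j})$.
If a map $\Y_L\to\N$ restricts on $h_{p_i}$ to $b\in H^*\N(p_i)$, the composite therefore restricts on $h_{q_j}$ to $b\cdot a$.
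Parallel transport respects products, so the last assertion follows.
\end{proof}

\subsection{Conormals of nested domains}

For a domain $U$, let $L_U$ be the union of the zero section over $U$ and the outward conormal rays along $\partial U$, with the corner rounded.
In a collar, it is the product of the zero section of $\partial U$ with a curve in $T^*(-1,0]$ which turns from the zero section into the positive half of the fiber over $0$.
It lies over $\overline U$, is diffeomorphic to $U$, and inherits grading and orientation data from the zero section.
The rounding is a contractible choice, so we may change it freely when computing Floer cohomology.

An expansion $U\leadsto V$ gives a positive isotopy $L_U\leadsto L_V$.
Growing a ball $B$ from a point $x$ gives a positive isotopy $T^*_xM\leadsto L_B$, and the fiber is graded and oriented accordingly.
For $x\in U$, we may arrange that $L_U$ is the zero section over a neighborhood of $x$.
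Then $HF^*(L_U,T^*_xM)$ is the orientation line $o_x\cong\ZZ$ of the point where the zero section meets the fiber.
This line does not depend on $U$.

\begin{lemma}\label{nested}
Let $U$ and $V$ be domains with $\overline U\subseteq V$.
Then $HF^*(L_V,L_U)\cong H^*(U)$, and there is a unique $e_{VU}\in HF^0(L_V,L_U)$ such that, for all $x\in U$, multiplication by $e_{VU}$ is the identity map
\begin{equation}\label{action}
o_x=HF^*(L_U,T^*_xM)\to HF^*(L_V,T^*_xM)=o_x.
\end{equation}
If $U$ is connected then $e_{VU}$ generates $HF^0(L_V,L_U)$.
The continuation element of any expansion $U\leadsto V$ equals $e_{VU}$.
\end{lemma}

\begin{proof}
Suppose first that there is an expansion $U\leadsto V$.
Then $HF^*(L_V,L_U)\cong H^*(U)$ by \ref{F1} and \ref{F2}.
The continuation element acts as the identity in \eqref{action} by \ref{F3} and \ref{F1}, since the isotopy may be taken stationary near $T^*_xM$.

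In general, the Floer complexes and products split over the components of $L_U$, so we may assume $U$ is connected.
Let $U^+\subseteq V$ be a small expansion of $U$, and fix $x,y\in U$.
We claim there is an isomorphism $HF^*(L_V,L_U)\cong HF^*(L_{U^+},L_U)$ respecting the actions \eqref{action} at $x$ and at $y$.
Granting this, $HF^0(L_V,L_U)\cong\ZZ$ contains an element acting as the identity at both points.
The action at $x$ is then a surjection $\ZZ\to\ZZ$, hence a bijection.
So this element is a generator and is determined by $x$ alone.
Since $y$ was arbitrary, the lemma follows.

To prove the claim, choose a domain $U'$ with $\overline U\subseteq U'$ and $\overline{U'}\subseteq U^+$.
Round $L_V$ and $L_{U^+}$ so that both equal the zero section over a neighborhood of $\overline{U'}$, and perturb $L_U$ slightly for transversality.
It suffices to confine to $T^*U'$ the strips and triangles which define the two groups and their actions, for then the moduli spaces coincide.

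We adapt the barrier argument of \cite[Lem.\ 2.41]{gps1}.
The Liouville sector $T^*\overline{U'}$ has a projection $\varpi$ from a closed neighborhood of its boundary to $\{0\leq\Re\leq\epsilon\}\subseteq\CC$, and we may use almost complex structures which make $\varpi$ holomorphic \cite[Secs.\ 2.6 and 2.10]{gps1}.
For small $\epsilon$, this neighborhood misses $L_U$ and the two fibers.
The imaginary part of $\varpi$ is a defining function of the sector, homogeneous of degree $\frac12$ at infinity.
We take it to be the momentum normal to $\partial U'$ times $\pm(1+|\xi|^2)^{-1/4}$, modified at large $|\xi|$ to be exactly homogeneous by adjusting the second factor.
Then $\varpi$ is real on the zero section.

Let $u$ be one of our disks, and let $\Omega$ be the preimage under $\varpi\circ u$ of the open strip $\{0<\Re<\epsilon\}$.
The map $\varpi\circ u$ is not constant on any component of $\Omega$: such a component would be closed, hence the whole disk, whereas the punctures lie outside $\Omega$.
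The image of $\Omega$ is bounded and is closed in the open strip.
Boundary points of the disk in $\Omega$ have real image, so the image is open off the real axis, by the open mapping theorem.
It therefore misses both of the unbounded half strips.
Thus $\varpi\circ u$ is real on $\Omega$, hence locally constant, and so $\Omega$ is empty.
This shows that $u$ stays in $T^*U'$.
\end{proof}

Uniqueness in Lemma \ref{nested} implies that the elements $e_{VU}$ are closed under products.
By Lemma \ref{yoneda}, they are classes in the complexes $\Hom(\Y_{L_U},\Y_{L_V})$, which have no cohomology in negative degrees.
Lemma \ref{lift} therefore gives a functor
\begin{equation}
\Dom(M)\to\Mod\OO^\op,\qquad U\mapsto\Y_U:=\Y_{L_U},
\end{equation}
where $\Y_\emptyset=0$.
For an arbitrary open set $O\subseteq M$, we form the directed colimit
\begin{equation}
\Y(O):=\varinjlim_{\overline U\subseteq O}\Y_U.
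\end{equation}

\subsection{Mayer--Vietoris}

\begin{proposition}\label{mv}
For open sets $O_1,O_2\subseteq M$, with intersection $O_0$ and union $O_3$, the following square is a pushout:
\begin{equation}\label{mvsquare}
\begin{tikzcd}
\Y(O_0)\ar{r}\ar{d}&\Y(O_1)\ar{d}\\
\Y(O_2)\ar{r}&\Y(O_3).
\end{tikzcd}
\end{equation}
\end{proposition}

\begin{proof}
Consider quadruples of domains $U_\bullet=(U_0\leq U_1,U_2\leq U_3)$ with $\overline{U_i}\subseteq O_i$.
They form a directed set, in which each $U_i$ exhausts $O_i$.
The total cofiber of \eqref{mvsquare} is thus the direct limit of the total cofibers $\T(U_\bullet)$ of the squares $\Y_{U_\bullet}$.
Fix $q\in P$ and a quadruple $U'_\bullet$.
It suffices to find $U_\bullet\geq U'_\bullet$ such that $\T(U_\bullet)$ vanishes at $q$.

\emph{Step 1: a cover without corners.}
Choose a domain $V_3\supseteq\overline{U'_3}$ with closure in $O_3$.
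The compact sets $\overline{V_3}\setminus O_1$ and $\overline{V_3}\setminus O_2$ are disjoint.
Enclose them in domains $E_1$ and $E_2$ with disjoint closures, such that $\overline{E_i}$ misses $\overline{U'_i}$ and $\partial E_i$ is transverse to $\partial V_3$.
For $i=1,2$, let $V_i$ be obtained from $V_3\setminus\overline{E_i}$ by rounding off the corner in a small product neighborhood, and set $V_0=V_1\cap V_2$.
Then
\begin{equation}\label{local}
\text{near each point of $M$, the pair $(V_1,V_2)$ equals either $(V_0,V_3)$ or $(V_3,V_0)$.}
\end{equation}
All four $V_i$ are domains, with $\overline{U'_i}\subseteq V_i$ and $\overline{V_i}\subseteq O_i$.

Let $\Sigma$ be the union of the four conormals $N^*_\infty V_i$.
Its front $\pi(\Sigma)=\partial V_0\cup\partial V_3$ branches along the codimension two submanifold where the rounded corners leave $\partial V_3$.
Elsewhere the front is a smooth hypersurface, and $\Sigma$ is one of its two conormal lifts.
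Over the branch locus, $\Sigma$ agrees with $N^*_\infty V_3$.
Thus $\Sigma$ is mostly Legendrian, with $\Sigma^\crit$ the part away from the branch locus.
Moving all the $V_i$ by one small diffeomorphism (Lemma \ref{generic}), we may assume $L_q$ avoids $\Sigma$.

\emph{Step 2: the fibers over $M\setminus\pi(\Sigma)$ split-generate $\W(T^*M,\Sigma)$.}
By Corollary \ref{generation}, we need only generate the linking disk at $p\in\Sigma^\crit$.
Choose a chart $\RR^n$ centered at $\pi(p)$ over which $\Sigma$ is the codirection $dx_n$ along $\{x_n=0\}$.
Let $B_r$ be the ball of radius $r$ centered at $(0,\ldots,0,-1)$.
The expansion $B_{1/2}\leadsto B_{3/2}$ crosses $\Sigma$ once, transversely at $p$, so $D_p$ is the cone of a map $L_{B_{3/2}}\to L_{B_{1/2}}$ by Theorem \ref{triangle}.
The smaller ball lies in $\{x_n<0\}$.
The larger ball can be translated upward into $\{x_n>0\}$ while avoiding $\Sigma$, because its outward conormal is $dx_n$ only at its highest point.
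Shrinking each to a point, we see that both conormals are isomorphic to fibers.

\emph{Step 3: reduction to fibers.}
By Step 2 and \eqref{model}, the object $q$ of $\OO_\Sigma[C_\Sigma^{-1}]$ is split-generated by finitely many objects $q_j$, where $L_{q_j}$ is a small perturbation of a fiber $T^*_{x_j}M$.
We take this perturbation over a closed ball around $x_j$ which misses $\pi(\Sigma)$.
Every object of $\OO_\Sigma$, and every isotopy defining an element of $C_\Sigma$, avoids some closed neighborhood $Z$ of $\Sigma$.
Hence $\OO_\Sigma[C_\Sigma^{-1}]$ is the directed colimit of the categories $\OO_Z[C_Z^{-1}]$.
Split-generation is witnessed by finitely many objects and morphisms, so $q$ is split-generated by the $q_j$ in $\OO_Z[C_Z^{-1}]$ for some such $Z$.

Take $U_i$ to be an inward pushoff of $V_i$, choosing first $U_0$, then $U_1$ and $U_2$, and then $U_3$, so as to obtain a quadruple $U_\bullet\geq U'_\bullet$.
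Make the pushoffs so small that $N^*_\infty U_i\subseteq Z$ and that $V_i\setminus U_i$ misses the balls around the $x_j$.
By Lemma \ref{yoneda}(i) and \ref{F3}, the restriction of $\Y_{U_i}$ to $\OO_Z$ inverts $C_Z$.
The same then holds for $\T(U_\bullet)$, which thus descends to $\OO_Z[C_Z^{-1}]$.
So it suffices to show that $\T(U_\bullet)$ vanishes at each $q_j$.

Now $H^*\Y_{U_i}(q_j)$ is $o_{x_j}$ if $x_j\in V_i$ and is zero otherwise, and the maps between nonzero terms are identities by Lemma \ref{nested}.
By \eqref{local}, two parallel sides of the square $\Y_{U_\bullet}(q_j)$ are isomorphisms, so its total cofiber is zero.
\end{proof}

\section{From modules to sheaves}

\subsection{The comparison functor}

For $\N\in\Mod\OO^\op$, define a presheaf $Q\N$ on $M$ by
\begin{equation}\label{Qdef}
(Q\N)(O):=\Hom(\Y(O),\N)=\varprojlim_{\overline U\subseteq O}\Hom(\Y_U,\N).
\end{equation}
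It vanishes on the empty set, and it takes directed unions to limits since domains have compact closure.
By Proposition \ref{mv} and Lemma \ref{sheafcriterion}, it is a sheaf.
We have thus defined an exact functor $Q:\Mod\OO^\op\to\Sh(M)$.

\begin{lemma}\label{sections}
Let $Z$ be closed and thin, and suppose $U\mapsto\Hom(\Y_U,\N)$ is constant away from $Z$.
Then the natural map $\Hom(\Y_V,\N)\to(Q\N)(V)$ is an isomorphism for each domain $V$ avoiding $Z$, and $Q\N\in\Sh_Z(M)$.
\end{lemma}

\begin{proof}
The pushoffs $V^{-\delta}$ are cofinal in the limit \eqref{Qdef} for $O=V$, and the expansion $V^{-\delta}\leadsto V$ avoids $Z$ when $\delta$ is small.
This gives the isomorphism.
It follows that $Q\N$ is constant away from $Z$, so Lemma \ref{ss} applies.
\end{proof}

Expansions act by continuation elements (Lemma \ref{nested}), so Lemma \ref{yoneda} supplies two cases in which the hypothesis of Lemma \ref{sections} holds.
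The first is $\N=\Y_L$ and $Z=\partial_\infty L$, by \ref{F3}.
Writing $\F_L:=Q\Y_L$, we obtain
\begin{equation}\label{unwrapped}
\F_L\in\Sh_{\partial_\infty L}(M),\qquad H^*\F_L(U)=HF^*(L,L_U)\quad\text{for $U$ avoiding $\partial_\infty L$.}
\end{equation}
In particular, $\F_L$ is supported in the projection of $L$ to $M$.
The second is $\N\in\Mod\W^\op$ and $Z=\Lambda$, by \ref{F4}.
In this case $Q\N$ is constant away from $\Lambda$, and
\begin{equation}\label{wrapped}
Q\N\in\Sh_\Lambda(M),\qquad H^*(Q\N)(U)=H^*\N(L_U)\quad\text{for $U$ avoiding $\Lambda$.}
\end{equation}

\begin{lemma}\label{constant}
For every domain $V$, the section of $\F_{L_V}$ over $V$ given by the identity of $\Y_V$ defines an isomorphism $\ZZ_V\to\F_{L_V}$.
\end{lemma}

\begin{proof}
We compute the stalk at $x$ by applying \eqref{unwrapped} to small balls $B$ centered at $x$.
If $x\in V$, our section restricts to $e_{VB}$, which freely generates $HF^*(L_V,L_B)$ by Lemma \ref{nested}.
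If $x\notin\overline V$, then $L_V$ and $L_B$ are disjoint.
If $x\in\partial V$, use a chart in which $V=\{x_n<0\}$.
Translating $B$ upward makes $L_B$ disjoint from $L_V$ through an isotopy avoiding $N^*_\infty V$, so $HF^*(L_V,L_B)=0$ by \ref{F1}.
\end{proof}

\subsection{Invariance under wrapping}

By Lemma \ref{yoneda}(ii), the continuation element of a short positive isotopy $L_0\leadsto L_1$ gives a map $\Y_{L_0}\to\Y_{L_1}$, and hence a map $\F_{L_0}\to\F_{L_1}$.

\begin{proposition}\label{bisect}
Let $\{L_t\}_{t\in[0,1]}$ be a short positive isotopy avoiding $\Lambda$.
For every $\G\in\Sh_\Lambda(M)$, the map $\Hom(\F_{L_1},\G)\to\Hom(\F_{L_0},\G)$ is an isomorphism.
\end{proposition}

\begin{proof}
For an interval $I=[a,b]\subseteq[0,1]$, set $\C_I=\cone(\F_{L_a}\to\F_{L_b})$ and $Z_I=\bigcup_{t\in I}\partial_\infty L_t$.
By \eqref{unwrapped}, the sheaves $\C_I$ all lie in $\Sh_{Z_{[0,1]}}(M)$ and are supported in a common compact set $A$.
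By \eqref{unwrapped} and \ref{F3},
\begin{equation}\label{conezero}
\C_I(U)=0\quad\text{for every domain $U$ avoiding $Z_I$.}
\end{equation}

Suppose the proposition fails.
After shifting $\G$, we have $H^0\Hom(\C_{[0,1]},\G)\ne0$.
If $I$ is cut into halves $I'$ and $I''$, the octahedral axiom gives an exact triangle $\C_{I'}\to\C_I\to\C_{I''}$.
We can therefore find nested intervals $I_k$ of length $2^{-k}$ with
\begin{equation}\label{nonzero}
H^0\Hom(\C_{I_k},\G)\ne0\quad\text{for all $k$.}
\end{equation}
Let $t$ be their common point.

Let $B$ be a domain whose \emph{inward} conormal misses $\partial_\infty L_t$.
Such domains form a basis, by Lemma \ref{generic} applied to the antipode of $\partial_\infty L_t$.
Choose a domain $V\supseteq A\cup\overline B$.
By compactness, there are $k_0$ and $\delta_0$ such that the domain $V\setminus\overline{B^{-\delta}}$ avoids $Z_{I_k}$ for all $k\geq k_0$ and $\delta\leq\delta_0$.
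The domain $V$ avoids $Z_{I_k}$ as well.
For $k\geq k_0$, we conclude from \eqref{conezero} that
\begin{equation}
\Gamma_c(B,\C_{I_k})=\fib\Bigl(\C_{I_k}(V)\to\varinjlim_{\delta\to0}\C_{I_k}\bigl(V\setminus\overline{B^{-\delta}}\bigr)\Bigr)=0.
\end{equation}
Since $Z_{[0,1]}$ is compact and disjoint from $\Lambda$, Lemma \ref{vanishing} now contradicts \eqref{nonzero}.
\end{proof}

For a domain $V$ avoiding $\Lambda$, let $\W_V=\W(L_V,-)$ be the wrapped Yoneda module.
By \eqref{wrapped}, the identity of $L_V$ defines a section of $Q\W_V$ over $V$.

\begin{corollary}\label{corep}
For every $\G\in\Sh_\Lambda(M)$, evaluation on this section is an isomorphism $\Hom(Q\W_V,\G)\to\G(V)$.
\end{corollary}

\begin{proof}
Choose a cofinal wrapping $L_V=L_0\leadsto L_1\leadsto\cdots$ avoiding $\Lambda$, subdivided so that each step is short.
By Lemma \ref{yoneda}(iii), the inverses of the continuation isomorphisms $L_i\to L_0$ in $\W$ give maps $\Y_{L_i}\to\W_V$, compatible up to homotopy as $i$ varies.
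We obtain a map from the telescope,
\begin{equation}\label{telescope}
\varinjlim_i\F_{L_i}\to Q\W_V.
\end{equation}
For $U$ avoiding the thin set $\Lambda\cup\bigcup_i\partial_\infty L_i$, the map $\varinjlim_iH^*\F_{L_i}(U)\to H^*(Q\W_V)(U)$ is the isomorphism $\varinjlim_iHF^*(L_i,L_U)\to HW^*(L_V,L_U)$ of \ref{F4}.
So \eqref{telescope} is an isomorphism by the basis criterion.
Using Proposition \ref{bisect} and then Lemma \ref{constant}, we find
\[
\Hom(Q\W_V,\G)=\varprojlim_i\Hom(\F_{L_i},\G)=\Hom(\F_{L_V},\G)=\G(V).\qedhere
\]
\end{proof}

\subsection{In conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $Q:\Mod\W^\op\to\Sh_\Lambda(M)$ is an equivalence.
Passing to compact objects then gives \eqref{maineq}.
Independence of choices is checked in Section \ref{opensec}.

The objects $L_V$, for $V$ avoiding $\Lambda$, split-generate $\W$.
Indeed, a fiber over $M\setminus\pi(\Lambda)$ is isomorphic to the conormal of a small ball.
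By Lemma \ref{test}(ii) and Theorem \ref{triangle}, each linking disk has the form
\begin{equation}\label{linking}
D_p=\cone(L_{U_\epsilon}\to L_{U_{-\epsilon}}).
\end{equation}
The claim now follows from Corollary \ref{generation}.

By \eqref{wrapped} and the basis criterion, $Q:\Mod\W^\op\to\Sh(M)$ preserves direct sums, and hence all colimits.
For $\N\in\Mod\W^\op$, the composite
\begin{equation}
\N(L_V)=\Hom(\W_V,\N)\to\Hom(Q\W_V,Q\N)\to(Q\N)(V)
\end{equation}
is the isomorphism \eqref{wrapped}, and the second arrow is an isomorphism by Corollary \ref{corep}.
Hence so is the first.
Since the $\W_V$ generate $\Mod\W^\op$ under shifts and colimits, $Q$ is fully faithful.

Being a colimit preserving functor on a module category, $Q$ has a right adjoint $R$.
For $\G\in\Sh_\Lambda(M)$, let $\G'\in\Sh_\Lambda(M)$ be the cone of the counit $QR\G\to\G$.
Full faithfulness gives $R\G'=0$.
By Corollary \ref{corep}, we have $\G'(V)=\Hom(\W_V,R\G')=0$ for all $V$ avoiding $\Lambda$.
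These form a basis, so $\G'=0$, and $Q$ is essentially surjective.
In particular, every object of $\Sh_\Lambda(M)$ is constant away from $\Lambda$.

Assertion (i) is Corollary \ref{corep}.
For (ii), the fiber over $x$ is isomorphic to $L_B$ for a small ball $B$ around $x$, and $\G(B)\to\G_x$ is an isomorphism because all smaller concentric balls avoid $\Lambda$.
For (iii), the continuation element in \eqref{linking} acts on sections by restriction.
So $D_p$ co-represents $\cone(\G(U_\epsilon)\to\G(U_{-\epsilon}))$, which is the microstalk at $p$, up to shift, by Lemma \ref{ss}.
\end{proof}

\subsection{Open inclusions}\label{opensec}

\begin{proof}[Proof of Proposition \ref{open}]
We mark with a prime the constructions for $(M',\Lambda')$.
By Section \ref{modelsec}, we may take $P$ to contain $P'$.
The inclusion $\OO'\subseteq\OO$ then induces the pushforward $\W'\to\W$.
Let $r$ denote restriction of modules along it.

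For $U\leq V$ in $\Dom(M')$, the proof of Lemma \ref{yoneda} identifies $H^*\Hom(\Y'_U,r\Y_V)$ with the Floer cohomology from $L_V$ to a small negative pushoff of $L_U$, compatibly with products.
We may take this pushoff to be $L_{U^{-\delta}}$.
By Lemma \ref{nested}, these groups vanish in negative degrees and contain distinguished elements which are closed under products.
Lemma \ref{lift} gives a natural transformation $\Y'_U\to r\Y_U$, unique up to contractible choice.
Through \eqref{Qdef}, it induces a natural map
\begin{equation}\label{restriction}
(Q\N)|_{M'}\to Q'(r\N).
\end{equation}
Suppose $\N\in\Mod\W^\op$, and let $U\in\Dom(M')$ avoid $\Lambda'$.
Under \eqref{wrapped}, the effect of \eqref{restriction} on sections over $U$ is the identity of $H^*\N(L_U)$.
Thus \eqref{restriction} is an isomorphism, so restriction of modules corresponds to restriction of sheaves.
Pass to left adjoints and then to compact objects.
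\end{proof}

By the uniqueness in Lemma \ref{lift}, the isomorphisms \eqref{restriction} are coherently compatible with composition of inclusions.
Taking $(M',\Lambda')=(M,\Lambda)$, we see that the equivalence is unchanged by enlarging $P$ or by changing the choices made in defining the modules $\Y_U$.
Any two dense decorated posets lie in a third; that is, they form a directed family inside the universal decorated poset of \cite[Lem.\ 3.42]{gps1}.
The equivalence \eqref{maineq} is therefore canonical.

\appendix

\section{Two categorical lemmas}

Both of the following statements are standard; a variant of the first is used in \cite[Sec.\ 5]{gps3}.

\begin{lemma}\label{lift}
Let $\Pi$ be a poset and let $\C$ be a dg category.
\begin{enumerate}
\item A functor $X:\Pi\to H^0\C$ with $H^{<0}\C(X_a,X_b)=0$ for all $a<b$ lifts to $\C$.
\item Let $X,X':\Pi\to\C$ satisfy $H^{<0}\C(X_a,X'_b)=0$ for all $a\leq b$.
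Then any natural transformation $H^0X\to H^0X'$ lifts to $\C$.
\end{enumerate}
In both cases the space of lifts is contractible.
\end{lemma}

\begin{proof}
The $k$th homotopy group of a mapping space of $\C$ is $H^{-k}$ of the corresponding morphism complex.
The mapping spaces in the statement therefore have contractible components.
For (i), build the lift over the nondegenerate simplices $a_0<\cdots<a_k$ of the nerve of $\Pi$, by induction on $k$.
Extending over such a simplex amounts to filling a $(k-1)$-cube, with given boundary, in the prescribed component of the space of maps $X_{a_0}\to X_{a_k}$.
The space of fillings is contractible.
For (ii), do the same with the simplices of $\Pi\times\{0<1\}$ which lie in neither end.
\end{proof}

\begin{lemma}\label{sheafcriterion}
Suppose a presheaf $\F$ vanishes on the empty set, takes directed unions to limits, and satisfies $\F(O_1\cup O_2)=\F(O_1)\times_{\F(O_1\cap O_2)}\F(O_2)$ for all open $O_1$ and $O_2$.
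Then $\F$ is a sheaf.
\end{lemma}

\begin{proof}
Descent for finite covers follows by induction on the number of open sets.
The \v Cech limit of an arbitrary cover is the limit of the \v Cech limits of its finite subfamilies, whose unions form a directed family.
\end{proof}

\end{document}
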